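# A direct proof of the Katok–Rodriguez Hertz rigidity theorem for analytic actions of $SL(n,\mathbb Z)$ on $\mathbb T^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katok and Rodriguez Hertz proved that a real-analytic action of a finite-index subgroup of $SL(n,\mathbb Z)$ on $\mathbb T^n$, with standard homotopy data and a large invariant measure, is linear away from finitely many blown-up orbits. We give a proof that uses no cocycle superrigidity and no nonuniform measure rigidity, and does not quote the Cairns–Ghys linearization theorem. We also show that the last clause of their theorem fails for $n=3$, and we find the only exceptional model.

## 1. Introduction

Throughout, $n\ge3$ and $\Gamma\subset SL(n,\mathbb Z)$ has finite index. We write $\rho_0$ for the linear action on $\mathbb T^n$, $\lambda$ for Lebesgue measure, and $u_{ij}$ for the elementary matrix $y\mapsto y+y_je_i$. An action $\rho$ has *standard homotopy data* if $\rho(\gamma)$ induces $\gamma$ on $\pi_1(\mathbb T^n)=\mathbb Z^n$. As in [KRH], a ball is a topologically embedded ball.

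**Theorem 1.** *Let $\rho$ be a real-analytic action of $\Gamma$ on $\mathbb T^n$ with standard homotopy data. Suppose it preserves an ergodic probability measure $\mu$ whose support is not contained in a ball.*

1. *There are a finite-index subgroup $\Gamma'\subset\Gamma$, a finite $\rho_0$-invariant set $F$, and an analytic diffeomorphism $H$ from $\mathbb T^n\setminus F$ onto an open set $D$ with $\overline D=\operatorname{supp}\mu$, such that $H\circ\rho_0(\gamma)=\rho(\gamma)\circ H$ for $\gamma\in\Gamma'$.*
2. *$H^{-1}$ extends to a continuous map $P:\mathbb T^n\to\mathbb T^n$ with $P\circ\rho(\gamma)=\rho_0(\gamma)\circ P$ for $\gamma\in\Gamma'$. Every fibre of $P$ is connected.*
3. *If $\Gamma=SL(n,\mathbb Z)$ and $n\geq4$, one can take $\Gamma'=\Gamma$. If $\Gamma=SL(3,\mathbb Z)$, one can take $\Gamma'=\Gamma$ after possibly replacing $\rho_0$ by the affine action $\rho_1$ of Section 6.*

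This is [KRH, Theorem 1.1], with its misprints corrected and with one necessary change. There, (3) is asserted with $\rho_0$ for $n=3$ too. That assertion is false: $\rho_1$ is a counterexample.

We deduce Theorem 1 from a statement that involves no measure.

**Theorem 2.** *Let $\rho$ be an action of $\Gamma$ on $\mathbb T^n$ by homeomorphisms, with standard homotopy data.*

*(a) There are a continuous map $h$ homotopic to the identity, and an affine action $\alpha(\gamma)y=\gamma y+\tau(\gamma)$ with a finite orbit, such that $h\circ\rho(\gamma)=\alpha(\gamma)\circ h$ for all $\gamma\in\Gamma$.*

*If $\rho$ is real-analytic, then moreover:*

*(b) There is a finite $\alpha$-invariant set $F$ such that $h:h^{-1}(\mathbb T^n\setminus F)\to\mathbb T^n\setminus F$ is an analytic diffeomorphism.*

*(c) Every fibre of $h$ is connected, and the preimage of every finite set lies in the interior of a ball.*

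### Previous work

The proof in [KRH] assembles three substantial results:

- a semiconjugacy on $\operatorname{supp}\mu$, obtained from Zimmer's cocycle superrigidity [MQ, FW];
- nonuniform measure rigidity for Cartan actions [KK, KRH07], namely absolute continuity and uniqueness of the large measure, smoothness of the semiconjugacy along stable manifolds, the structure of its fibres, and the existence of proper periodic points;
- the Cairns–Ghys linearization theorem [CG].

I know of no simpler proof. Brown, Rodriguez Hertz and Wang [BRHW] construct semiconjugacies for general higher-rank lattices by suspension methods, assuming that the action lifts to the universal cover. Rodriguez Hertz and Wang [RHW1, RHW2] have recently classified analytic lattice actions in far greater generality, by much longer arguments built on cocycle superrigidity for analytic germs. Zeghib [Ze] treated analytic actions assumed to have a fixed point. Fisher and Melnick [FM] constructed analytic actions on $\mathbb T^n$ in which periodic points really are blown up.

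### What is new

The outline (find a periodic point, linearize there, spread by the action) is that of [KRH]. The simplification is that each of the three inputs is replaced by a short argument, given here in full.

| Step | In [KRH] | Here |
|---|---|---|
| Semiconjugacy | Cocycle superrigidity, then [KRH07] to extend off $\operatorname{supp}\mu$ | An explicit limit along unipotent elements (§2) |
| Periodic point | Measure rigidity [KK, KRH07] | The closing lemma, a countability argument and one separating hypersurface (§3) |
| Linearization | [CG], then leafwise smoothness from [KRH07] | One polynomial inequality and Cauchy's functional equation (§4) |

No conditional measures, holonomies or nonstationary normal forms appear. Two by-products seem to be new: Theorem 2(a), which needs neither an invariant measure nor a lifting hypothesis, and the correction for $n=3$.

I borrow several ideas. Applying Ruelle's inequality to a Cartan-invariant lift of $\lambda$ comes from [KK]. Using stable hypersurfaces as walls, and using the Schoenflies theorem, come from [KRH07]. Lemma 4 is a form of the Moore–Young triod theorem [Mo, Yo]. The formal part of the linearization is standard, as in [CG].

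### Results quoted

Besides textbook facts, such as the local theory of hyperbolic fixed points, we use the following classical results.

**(A) Superrigidity for linear representations** [WM, Theorem 16.1.1]. Every finite-dimensional real representation of $\Gamma$ agrees, on a finite-index subgroup, with a continuous representation of $SL(n,\mathbb R)$. Hence it is completely reducible, by Zariski density and averaging over cosets.

**(B) The theorems of Oseledets, Ruelle and Pesin** (see [BP], and [BRHW2] for commuting maps). Let $C\cong\mathbb Z^k$ act smoothly on $\mathbb T^n$ with an ergodic invariant probability $\nu$. The Lyapunov exponents are homomorphisms $\theta_1,\dots,\theta_n:C\to\mathbb R$, attached to a common measurable splitting. The $\nu$-entropy of $c\in C$ is at most $\sum_j\theta_j(c)^+$. Almost every point has a local stable manifold for $c$, tangent to the sum of the subspaces with $\theta_j(c)<0$.

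**(C) Katok's closing lemma** [Ka, §2 and the Main Lemma of §3]. Let a $C^2$ diffeomorphism of a closed manifold preserve a probability $\nu$ whose exponents are nonzero and of both signs. For almost every $x$ there are $\delta>0$ and hyperbolic periodic points $p_k\to x$ with the following properties. Their local stable and unstable discs lie in one coordinate ball about $x$ and have boundaries outside $B(x,\delta)$. Each of these stable discs meets each of these unstable discs.

(One applies the Main Lemma to the returns of $x$ to its Pesin block. The discs are then admissible manifolds near $x$: nearly horizontal and nearly vertical graphs across one Lyapunov chart.)

**(D) The Schoenflies theorem** [Br]. A smoothly embedded $(n-1)$-sphere in $\mathbb R^n$ bounds a closed topological ball.

The counterexample in Section 6 also uses the standard presentation of $SL(3,\mathbb Z)$.

## 2. The semiconjugacy

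Elements of $(\mathbb R^n)^*$ are row vectors, on which $\Gamma$ acts from the right.

**Lemma 3.** *Let $0\to V\to\mathcal E\to(\mathbb R^n)^*\to0$ be an exact sequence of right $\mathbb R\Gamma$-modules, where $V$ is a Banach space on which $\Gamma$ acts isometrically. Then there is an equivariant linear section $s:(\mathbb R^n)^*\to\mathcal E$.*

*Proof.* The lifts to $\mathcal E$ of a given covector form a complete metric space, with distance $\|X-X'\|$. For a rational column $v\neq0$ and a rational row $\eta$ with $\eta v=0$, put $u(v,\eta)=I+v\eta$. We shall see that $s$ is given by
$$\lim_{k\to\infty}\tfrac1k\,Y\big(u(v,k\eta)-1\big)=(\omega v)\,s(\eta)\qquad\text{for every lift $Y$ of a rational covector }\omega. \tag{1}$$
Here $k$ runs over the integers with $u(v,k\eta)\in\Gamma$.

In Steps 1–3, fix $v$, a rational 2-plane $L\subset v^\perp$, a rational $\zeta$ with $\zeta v=1$, and a lift $Z$ of $\zeta$. Write $u_\eta=u(v,\eta)$, and let $\Lambda$ be the lattice $\{\eta\in L:u_\eta\in\Gamma\}$.

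Let $G\subset\Gamma$ consist of the elements that preserve $L$, fix $\zeta$, and fix pointwise a chosen rational complement of $L$ in $v^\perp$. In a rational basis of $L$, the group $G$ contains a congruence subgroup of $SL(2,\mathbb Z)$. For $a\in G$ we have $a^{-1}u_\eta a=u_{\eta a}$.

**Step 1.** *If $X$ lifts $\xi\in L$, then $\|X(u_\eta-1)\|=o(|\eta|)$ as $\eta\to\infty$ in $\Lambda$.*

Let $V_0$ be the closed span of all $w(u_\eta-1)$ with $w\in V$, $\eta\in\Lambda$. It is $G$-invariant. Let $B(\xi,\eta)\in V/V_0$ be the class of $X(u_\eta-1)$. It is independent of the lift $X$, linear in $\xi$ and additive in $\eta$. It is symmetric on $\Lambda\times\Lambda$, because there we may take $X=Z(u_\xi-1)$. Also $B(\xi a,\eta a)=B(\xi,\eta)a$ for $a\in G$.

For independent $\xi,\eta\in\Lambda$, infinitely many of the vectors $\xi+k\eta$ lie in $\xi G$. On these, $B(\xi+k\eta,\xi+k\eta)$ has constant norm. Hence $B(\eta,\eta)=0$, and $B=0$ by symmetry.

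Choose a basis $\eta_1,\eta_2$ of $\Lambda$, and let $M_N$ be the average of $u_{i\eta_1+j\eta_2}$ over $0\le i,j<N$. Then $wM_N\to0$ for $w\in V_0$, in particular for $w=X(u_{\eta_i}-1)$. So for large $N$ the lift $XM_N$ is moved by at most $\varepsilon$ by $u_{\eta_1}$ and $u_{\eta_2}$. Therefore
$$\|X(u_{i\eta_1+j\eta_2}-1)\|\le2\|X-XM_N\|+\varepsilon(|i|+|j|).$$

**Step 2.** *A section over $L$.*

Take $a\in G$ with eigenvalues $\beta>1>\beta^{-1}$ on $L$, and let $\xi a=\beta\xi$ with $\xi\in L$. As in Franks' construction [Fr], the map $X\mapsto\beta^{-1}Xa$ contracts the space of lifts of $\xi$. Its fixed point $X$ satisfies, for $\eta\in\Lambda$,
$$\|X(u_\eta-1)\|=\|X(u_\eta-1)a^{-k}\|=\beta^{-k}\|X(u_{\eta a^{-k}}-1)\|.$$
This tends to $0$ by Step 1, since $|\eta a^{-k}|=O(\beta^k)$. So $Xu_\eta=X$. Treat the other eigenvector with $a^{-1}$. We obtain an $a$-equivariant linear section $s:L\to\mathcal E$ whose values are fixed by all $u_\eta$.

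**Step 3.** *Formula (1) holds for rational $\eta\in L$.*

For $\eta\in\Lambda$ put $r(\eta)=Z(u_\eta-1)-s(\eta)\in V$. By Step 2, $r(\eta+\eta')=r(\eta)u_{\eta'}+r(\eta')$. So $\ell(\eta)=\lim_k\|r(k\eta)\|/k$ exists and extends to a seminorm on $L$. The difference
$$r(\eta)a-r(\eta a)=(Za-Z)(u_{\eta a}-1)$$
is bounded, because $Za-Z\in V$. Thus $\ell$ is $a$-invariant. It therefore vanishes on both eigenvectors, so $\ell=0$. This is (1) for $Y=Z$.

In general $Y=(\omega v)Z+X$, where $X$ lifts a rational $\xi\in v^\perp$. The term $X$ contributes nothing to the limit, by Step 1 for a plane containing $\xi$ and $\eta$.

**Step 4.** *The sections agree.*

By (1), $s(\eta)$ depends only on $\eta$ and possibly on $v$. Let $v,v'\in\ker\eta$ be independent rational vectors, and choose $\omega$ with $\omega v=\omega v'=1$. We have
$$u(v,k\eta)=u(v-v',k\eta)\,u(v',k\eta),$$
and $Yu(v-v',k\eta)=Y+o(k)$ by (1). So $v$ and $v'$ give the same limit. Proportional vectors can be compared with a third one.

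Thus $s$ is well defined on rational covectors. It is $\mathbb Q$-linear because, for $n\ge3$, any two of them lie in some plane $L$ as above. Multiplying (1) by $\gamma\in\Gamma$ and using $\gamma^{-1}u(v,\eta)\gamma=u(\gamma^{-1}v,\eta\gamma)$ gives $s(\eta)\gamma=s(\eta\gamma)$. Extend $s$ by $\mathbb R$-linearity. ∎

**Proof of Theorem 2(a).** Let $\mathcal E$ be the space of functions on $\mathbb R^n$ of the form linear plus continuous $\mathbb Z^n$-periodic, modulo constants. Let $\gamma$ act by composition with any lift of $\rho(\gamma)$. Modulo constants, the choice of lift does not matter. The action on $V=C(\mathbb T^n)/\mathbb R$ is isometric.

Apply the section of Lemma 3 to the $n$ coordinate functions. This gives a map $h:\mathbb R^n\to\mathbb R^n$ with $h-\mathrm{id}$ periodic. It descends to the torus and satisfies $h\circ\rho(\gamma)=\gamma h+\tau(\gamma)$, with $\tau(\gamma)\in\mathbb T^n$ constant. Since $h$ is onto, $\alpha(\gamma)y=\gamma y+\tau(\gamma)$ is an action.

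As $\Gamma$ is finitely generated, the cocycles $\Gamma\to\mathbb T^n$ form a closed subgroup of a finite-dimensional torus. Its Lie algebra consists of the cocycles $\Gamma\to\mathbb R^n$, which are coboundaries by complete reducibility. So its identity component consists of coboundaries. Hence $N\tau(\gamma)=N(y-\gamma y)$ for some $N\ge1$ and $y\in\mathbb T^n$. Then $N(\alpha(\gamma)y-y)=0$ for all $\gamma$, so $y$ has a finite orbit. ∎

Whenever $y$ has a finite orbit, we may replace $h$ by $h-y$, after which the stabilizer of $y$ acts linearly. This does not affect Theorem 2. We assume from now on that $0$ has a finite orbit.

## 3. A fixed point

In Sections 3–5, $\rho$ is analytic and we work in $\mathbb R^n$. There $h-\mathrm{id}$ is bounded, so the fibres of $h$ are compact.

Let the totally positive units of a totally real field of degree $n$ act on its ring of integers. Let $C$ be a finite-index subgroup of this unit group that lies in the $\alpha$-stabilizer of $0$. There is a basis of covectors $\xi_i$, with dual basis $v_i$, such that
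$$\xi_ic=e^{\chi_i(c)}\xi_i\qquad(c\in C).$$
By Dirichlet's unit theorem, $(\chi_1,\dots,\chi_n)$ embeds $C$ as a lattice in $\{\sum t_i=0\}$. Each $\chi_i$ is injective on $C\cong\mathbb Z^{n-1}$, so it maps every finite-index subgroup onto a dense subgroup of $\mathbb R$.

Put $\phi_i=\xi_i\circ h$. A lift $g$ of $\rho(c)$ multiplies differences of values of $\phi_i$ by $e^{\chi_i(c)}$. Since $\phi_i-\xi_i$ is bounded, we get:
$$\text{if }\chi_i(c)>0\text{ and }\sup_{k\ge0}|g^kz-g^kz'|<\infty,\text{ then }\phi_i(z)=\phi_i(z'). \tag{2}$$

### 3.1. Choosing a periodic point

**Lemma 4.** *For every function $\phi:\mathbb R^n\to\mathbb R$, all but countably many $t$ have the following property. If $W\subset\phi^{-1}(t)$ is a $C^1$ hypersurface through a point $x$, then every sufficiently small connected subset of $\phi^{-1}(t)$ containing $x$ lies in $W$.*

*Proof.* Suppose $t$ fails. After permuting coordinates, there are a closed rational cube $Q\subset\mathbb R^{n-1}$ and an integer $N$ such that $\phi^{-1}(t)$ contains:

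- the graph of a continuous function $f_t:Q\to\mathbb R$;
- a connected set $K_t\subset Q\times\mathbb R$ with one point on this graph and another more than $1/N$ above it or below it.

If uncountably many $t$ fail, then uncountably many share the permutation, $Q$, $N$ and the side, say above. Since $C(Q)$ is separable, two of these satisfy $\|f_t-f_{t'}\|<1/N$. Their graphs are disjoint, so we may assume $f_t<f_{t'}$. Then $K_t$ has points on both sides of the graph of $f_{t'}$, and so meets it. This is impossible, since $t\ne t'$. ∎

**Lemma 5.** *Some lift $g$ of an element of $\rho(C)$ has a hyperbolic fixed point $p$, with $h(p)\in\mathbb Q^n$, whose stable and unstable manifolds $W^s,W^u$ satisfy:*

*(i) no nonconstant path in $W^s$ or $W^u$ starting at $p$ lies in a fibre of $h$;*

*(ii) no $\phi_i$ is constant on $W^s\cup W^u$.*

*Proof.* Lift $\lambda$ through $h$, average over $C$, and take an ergodic component. Since $\lambda$ is $C$-ergodic, this gives an ergodic $\rho(C)$-invariant probability $\nu$ with $h_*\nu=\lambda$. Entropy does not increase under factors, so (B) gives
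$$\sum_j\theta_j(c)^+\ge\sum_i\chi_i(c)^+ .$$
By homogeneity and continuity this holds on $C\otimes\mathbb R$. So $\max_j\theta_j$ is positive at every nonzero vector. It follows that $(\theta_1,\dots,\theta_n)$ maps $C\otimes\mathbb R$ isomorphically onto a hyperplane $\sum m_jt_j=0$ with all $m_j>0$.

Hence for each $j$ there is $a_j\in C$ with $\theta_j(a_j)>0$ and all other exponents negative. At a typical point $x$, the local stable manifolds $W_j$ of the $a_j$ are $n$ hypersurfaces in general position. So $x$ is isolated in $\bigcap_jW_j$. By (2), each $W_j$ lies in a level set of some $\phi_i$.

Let $T$ be the countable set made of all $\xi_i(\mathbb Q^n)$ and the exceptional values of all $\phi_i$ in Lemma 4. Since $h_*\nu=\lambda$, we can choose $x\in\mathbb R^n$ over a $\nu$-typical point so that no $\phi_i(x)$ lies in $T$.

*The component of $x$ in its fibre is $\{x\}$.* Otherwise that component is a nondegenerate continuum, so it contains arbitrarily small nondegenerate continua through $x$. By Lemma 4 the small ones lie in every $W_j$, which is impossible.

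Apply (C) to $\rho(a_1)$ at $x$, and lift the points $p_k$ and their discs to a neighbourhood of $x$. Let $g_k$ be a lift of a power of $\rho(a_1)$ that fixes $p_k$. It preserves the fibre of $p_k$. The point $h(p_k)$ is periodic modulo $\mathbb Z^n$ for the hyperbolic matrix $a_1$, so it is rational.

Suppose (i) fails for infinitely many $p_k$. Iterating the offending path by $g_k^{\pm1}$, we obtain a path in the fibre of $p_k$ that leaves the local disc. Stop it when it first reaches $\partial B(x,\delta)$. A Hausdorff limit of these paths is a nondegenerate continuum through $x$ in the fibre of $x$, a contradiction.

Suppose (ii) fails for infinitely many $p_k$, which we may take with the same $i$. Their stable and unstable discs meet, so the values $\phi_i(p_k)$ coincide. Then $\phi_i(x)=\phi_i(p_k)\in T$, a contradiction.

So $p=p_k$ works for large $k$. ∎

Replace $h$ by $h-h(p)$, and put $K=h^{-1}(0)\subset\mathbb R^n$. The $\alpha$-stabilizer $\Gamma_0$ of $0\in\mathbb T^n$ still has finite index. For $\gamma\in\Gamma_0$, let $\tilde\gamma$ be the unique lift of $\rho(\gamma)$ with
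$$h\circ\tilde\gamma=\gamma h.$$
These lifts form an action of $\Gamma_0$ that preserves $K$.

On the torus, consider the fixed points of $g$ at which the derivative has the same characteristic polynomial as at $p$. They form a closed discrete set, hence a finite one, and this set is $\rho(C)$-invariant. So a finite-index subgroup $C_0\subset C\cap\Gamma_0$ fixes the projection of $p$. Since $h(p+k)=k$ for $k\in\mathbb Z^n$, we have $\tilde cp=p$ for $c\in C_0$. We take $C_0$ to be the full stabilizer, so $g$ is one of these maps $\tilde c$.

### 3.2. The dynamics at $p$

The logarithms of the moduli of the joint eigenvalues of the matrices $D_p\tilde c$ are $n$ homomorphisms $C_0\to\mathbb R$. We call them the *exponents at $p$*. None vanishes on $g$. Choose $b_i\in C_0$ with $\chi_i(b_i)>0$ and $\chi_j(b_i)<0$ for $j\ne i$.

**Lemma 6.**

*(a) The exponents at $p$ are $\kappa_1\chi_1,\dots,\kappa_n\chi_n$, with all $\kappa_i>0$.*

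*(b) On the unstable curve $L_i$ of $\tilde b_i$ at $p$ we have $h=\phi_i\,v_i$, and $\phi_i$ vanishes there only at $p$.*

*(c) The point $p$ is isolated in $K$.*

*Proof.* (a) Suppose an exponent $\theta$ is not a positive multiple of any $\chi_i$. Replacing $g$ by $g^{-1}$ if necessary, assume $\theta(g)<0$. For each $i$ choose $c_i\in C_0$, hyperbolic at $p$, with $\theta(c_i)<0<\chi_i(c_i)$.

Put $N_0=W^s$, and let $N_i$ be the stable manifold of $p$ for $\tilde c_i$ restricted to $N_{i-1}$. Each $N_i$ is $C_0$-invariant, and $T_pN_i$ contains the subspace with exponent $\theta$. By (2), $\phi_i=0$ on $N_i$. So $N_n$ has positive dimension and lies in $K$, contrary to Lemma 5(i).

Thus each exponent is a positive multiple of some $\chi_i$. If some $\chi_i$ did not occur, $p$ would be a sink of $\tilde b_i$. By (2), $\phi_i$ would vanish near $p$. Iterating $g$, it would vanish on $W^s\cup W^u$, contrary to Lemma 5(ii).

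(b) By (2) for $b_i^{-1}$, we have $\phi_j=0$ on $L_i$ for $j\ne i$. Koenigs' linearization gives a parameter $t\in\mathbb R$ on $L_i$ in which $\tilde b_i$ is linear. A differentiable map of $(\mathbb R,0)$ commuting with a linear expansion is linear. So each $c\in C_0$ acts on $L_i$ by $t\mapsto\pm e^{\kappa_i\chi_i(c)}t$.

In particular $L_i$ lies in $W^s$ or $W^u$, and the closure of every nonzero orbit in $L_i$ contains a half-line. Since $K$ is closed and invariant, Lemma 5(i) gives $K\cap L_i=\{p\}$.

(c) The local stable hypersurfaces of $\tilde b_1,\dots,\tilde b_n$ at $p$ are in general position. So, if $U$ is a small closed ball about $p$, every point of $U\setminus\{p\}$ leaves $U$ under forward iteration of some $\tilde b_i$.

Suppose points $z_k\in K\setminus\{p\}$ tend to $p$. We may assume the same $i$ serves for all of them. Their exit times tend to infinity. A limit of their first iterates outside $U$ is a point of $K\setminus\{p\}$ whose backward $\tilde b_i$-orbit stays in $U$. This point lies on $L_i$, contrary to (b). ∎

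### 3.3. A separating hypersurface

Put $b=b_1^2$, and let $W$ be the stable manifold of $\tilde b$ at $p$. It has codimension one, and $\phi_1=0$ on it. Points of $W\cap K$ converge to $p$ inside $K$, so Lemma 6(c) gives
$$W\cap K=\{p\}. \tag{3}$$

**Lemma 7.** *The function $\phi_1$ changes sign along $L_1$ at $p$. If $\phi_1$ takes both signs in every neighbourhood of a point $z\in\mathbb R^n$, then $z\in W$.*

*Proof.* Let $A\subset W\setminus\{p\}$ be a compact fundamental annulus for $\tilde b$. By (3), $h(A)$ is a compact subset of $\ker\xi_1\setminus\{0\}$. Since $b^{-1}$ expands $\ker\xi_1$, the sets $\tilde b^{-k}A$ tend to infinity. So $W$ is a properly embedded connected hypersurface.

By the Jordan–Brouwer theorem, $\mathbb R^n\setminus W$ has two components. The curve $L_1$ meets $W$ only at $p$, and transversally, so its two halves lie in different components. The map $\tilde b$ preserves each half, hence each component.

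Let $R=\sup|\phi_1-\xi_1|$. The half-spaces $\{\pm\xi_1>R\}$ miss $W$. Let $\Omega_\pm$ be the components containing them. If $\pm\phi_1(z)>0$, then $\tilde b^kz$ eventually lies in $\{\pm\xi_1>R\}$, so $z\in\Omega_\pm$.

Now $\phi_1$ does not vanish on either open half of $L_1$. Therefore $\Omega_+\ne\Omega_-$, and the two halves carry opposite signs. Finally, $\overline{\Omega_+}\cap\overline{\Omega_-}\subset W$. ∎

**Corollary 8.** *The whole group $\Gamma_0$ fixes $p$.*

*Proof.* For $\gamma\in\Gamma_0$ and $z\in L_1$ we have $\phi_1(\tilde\gamma z)=(\xi_1\gamma v_1)\,\phi_1(z)$. If $\xi_1\gamma v_1\ne0$, then $\phi_1$ takes both signs near $\tilde\gamma p$. So $\tilde\gamma p\in W\cap K=\{p\}$.

For arbitrary $\gamma$, Zariski density gives $\gamma'\in\Gamma_0$ such that both $\gamma'$ and $\gamma\gamma'$ satisfy this inequality. So $\tilde\gamma$ fixes $p$ too. ∎

## 4. The semiconjugacy is analytic at $p$

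Apply (A) to $\gamma\mapsto D_p\tilde\gamma$. On a finite-index subgroup $\Gamma_1\subset\Gamma_0$, this representation is trivial, standard, or dual to the standard one. Lemma 6(a) excludes the first case. It also excludes the last, since for $n\ge3$ no $-\chi_i$ is a positive multiple of a $\chi_j$.

So in suitable affine coordinates centred at $p$ we have $D_0\tilde\gamma=\gamma$ for $\gamma\in\Gamma_1$. Fix $m\geq1$ such that all $u_{ij}^m$ lie in $\Gamma_1$.

For a polynomial map $f:\mathbb R^n\to\mathbb R^n$, let $\|f\|$ be the sum of the absolute values of all its coefficients. The next lemma says that there are no small divisors.

**Lemma 9.** *There are a finite set $S\subset\Gamma_1$ and an integer $d_0$ such that every homogeneous polynomial map $f$ of degree $d>d_0$ satisfies*
$$\|f\|\le\max_{s\in S}\|f\circ s-s\circ f\|.$$

*Proof.* Let $Q=[\frac1{2m},\frac1m]^n$, and use the $\ell^1$ norm on vectors. Lagrange interpolation at $d+1$ equally spaced points in each variable gives a constant $A$ with $\|f\|\le A^d\sup_Q|f|$ for all $f$ of degree $d\ge1$. Take an integer $N\ge(2A)^n$, and put
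$$S=\{u_{ij}^{mk}:i\ne j,\ 0\le k\le2N\},\qquad M=\max_{s\in S}\|f\circ s\|.$$

Let $x\in Q$ and $j\ne i$. Dividing $Nx_i$ by $mx_j\in[\frac12,1]$ with remainder shows that $(x_1,\dots,Nx_i,\dots,x_n)$ lies in $s[0,1]^n$ for some $s\in S$. So $|f|\le M$ at this point. Writing $f=\sum_I f_Ix^I$, we deduce
$$\sum_I|f_I|\,N^{I_i}\le A^dM\qquad(i=1,\dots,n).$$

Every multi-index $I$ has some $I_i\ge d/n$. Summing over $i$ gives $N^{d/n}\|f\|\le nA^dM$, so $M\ge2^d\|f\|/n$. On the other hand, $\|s\circ f\|/\|f\|$ is bounded independently of $d$. ∎

**Proposition 10.** *The map $h$ is an analytic diffeomorphism near $p$.*

*Proof.* **Formal linearization.** Let $\mathfrak m$ be the ideal of formal power series without constant term. The group $\Gamma_1$ acts on it by composition. By (A), each surjection $\mathfrak m/\mathfrak m^{d+1}\to\mathfrak m/\mathfrak m^d$ has an equivariant section. Composing these sections lifts the coordinate functions equivariantly to $\mathfrak m$. The inverse of the resulting formal map is a series $\Phi=\mathrm{id}+\Phi_2+\Phi_3+\cdots$ with
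$$\tilde\gamma\circ\Phi=\Phi\circ\gamma\qquad(\gamma\in\Gamma_1). \tag{4}$$

**Convergence.** We use Poincaré's majorant argument. For $s\in S$ write $\tilde s=s+r_s$. The degree $d$ part of (4) is
$$\Phi_d\circ s-s\circ\Phi_d=(r_s\circ\Phi)_d,$$
and the right side involves only the $\Phi_e$ with $e<d$. Put
$$\sigma_d(t)=\sum_{e\le d}\|\Phi_e\|t^e,\qquad r(t)=\sum_{s\in S}\sum_{e\ge2}\|(r_s)_e\|t^e .$$
Since the action is analytic, $r$ converges near $0$ and is $O(t^2)$. Lemma 9 and submultiplicativity of the norm give
$$\sigma_d(t)\le\sigma_{d_0}(t)+r(\sigma_{d-1}(t))\qquad(d>d_0).$$
Choose $\varepsilon>0$ with $r(\varepsilon)\le\varepsilon/2$, and then $t>0$ with $\sigma_{d_0}(t)\le\varepsilon/2$. By induction, $\sigma_d(t)\le\varepsilon$ for all $d$.

So $\Phi$ is an analytic diffeomorphism on a small open cube $O$ centred at $0$. By analytic continuation, (4) holds on the whole convex set $O\cap\gamma^{-1}O$.

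**Identification with $h$.** The continuous map $\psi=h\circ\Phi$ satisfies $\psi(0)=0$, and $\psi(\gamma y)=\gamma\psi(y)$ whenever $\gamma\in\Gamma_1$ and $y,\gamma y\in O$.

In particular, adding an element of $\sum_{j\ne i}m\mathbb Zy_j$ to $y_i$, while staying in $O$, does not change $\psi_l(y)$ for $l\ne i$. Since $n\ge3$, this subgroup is dense in $\mathbb R$ for a dense set of $y$. By continuity, $\psi_l$ depends only on $y_l$.

Equivariance under $u_{ij}^m$ now reads $\psi_i(s+mt)=\psi_i(s)+m\psi_j(t)$ for small real $s,t$. Setting $s=0$ gives $\psi_i(mt)=m\psi_j(t)$. So the $\psi_i$ are additive near $0$, hence linear, and they have a common slope $\kappa$. By Lemma 6(c), $\kappa\ne0$. Thus $h=\kappa\Phi^{-1}$ near $p$. ∎

## 5. Proof of Theorem 2(b) and (c)

Let $\tilde D\subset\mathbb R^n$ be the open set where $h$ is a local analytic diffeomorphism. It contains $p$. It is invariant under all lifts of all $\rho(\gamma)$, $\gamma\in\Gamma$, including the integer translations.

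**The map $h$ is injective on $\tilde D$.** Otherwise every point of some nonempty open set has two preimages in $\tilde D$. The group $\xi_1(\mathbb Z^n)$ is dense in $\mathbb R$, since it is nonzero and invariant under multiplication by $e^{-\chi_1(b)}<1$. So, after an integer translation, we find $z\ne z'$ in $\tilde D$ with $h(z)=h(z')\in\ker\xi_1$.

By Lemma 7, both points lie on $W$. Then $\tilde b^kz$ and $\tilde b^kz'$ are distinct, tend to $p$, and have the same image. This contradicts Proposition 10.

**The exceptional set is finite.** The set $\tilde F=\mathbb R^n\setminus h(\tilde D)$ is the lift of an $\alpha$-invariant set $F\subset\mathbb T^n$. This set misses a cube $[-\varepsilon,\varepsilon]^n$.

For all but finitely many $t\in\mathbb R/\mathbb Z$, the group $\mathbb Zmt$ meets every open arc of length $\varepsilon/m$. Suppose $y\in\mathbb T^n$ has a coordinate $y_j$ of this kind. Powers of the $u_{ij}^m$ move all the other coordinates into $(0,\varepsilon/m)$. A power of one $u_{ji}^m$ then moves $y_j$ into $[0,\varepsilon]$. So $y\notin F$. Hence $F$ is finite.

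Let $H:\mathbb R^n\setminus\tilde F\to\tilde D$ be the analytic inverse of $h$. Continuity of $H$ gives $h(\partial\tilde D)\subset\tilde F$.

**Preimages of balls are balls.** Let $B\subset\mathbb R^n$ be a smoothly embedded closed ball with $\partial B\cap\tilde F=\emptyset$. By (D), the sphere $H(\partial B)$ bounds a closed ball $\Delta_B$. We claim that
$$z\in\Delta_B\iff h(z)\in B. \tag{5}$$

The set $H(\mathbb R^n\setminus(B\cup\tilde F))$ is connected and unbounded, so it lies outside the sphere. The connected set $H(\operatorname{int}B\setminus\tilde F)$ must lie inside, because $\tilde D$ is a neighbourhood of the sphere. So (5) holds on $\tilde D$. It also holds at each $z\in\partial\tilde D$, because both conditions are constant near such a point.

Let $Z$ be a component of $\mathbb R^n\setminus\tilde D$. It contains a point $z\in\partial\tilde D$, since otherwise it would be open and closed in $\mathbb R^n$. It misses every sphere $H(\partial B)$. Taking for $B$ a small round ball about $h(z)\in\tilde F$, we get $Z\subset\Delta_B$. Up to integer translations, finitely many such balls suffice. So these components have uniformly bounded diameter.

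The components are permuted by the lifts of $\rho(C)$, so (2) shows that $h$ is constant on each of them. Thus $h(Z)=\{h(z)\}\subset\tilde F$. This gives $\tilde D=h^{-1}(\mathbb R^n\setminus\tilde F)$, which proves (b). It also extends (5) from $z$ to all of $Z$, for every $B$. So $h^{-1}(B)=\Delta_B$.

Each fibre of $h$ is now a nested intersection of closed balls, so it is connected.

Finally, given a finite subset of $\mathbb T^n$, choose a smoothly embedded closed ball whose interior contains it and $F$. Let $B$ be a lift of this ball. Then $\Delta_B=h^{-1}(B)$ is disjoint from its nonzero integer translates. So it projects to a ball in $\mathbb T^n$, whose interior contains the preimage of the finite set. This proves (c). ∎

## 6. Proof of Theorem 1

### Parts (1) and (2)

Normalize $h$ so that $0$ has a finite orbit. Let $\Gamma'$ be the stabilizer of $0$, so that $\alpha=\rho_0$ on $\Gamma'$. The points of $F$ are periodic for a hyperbolic matrix, hence rational. Enlarge $F$ to the set of all $N$-torsion points, for a suitable even $N$. Put
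$$P=h,\qquad D=h^{-1}(\mathbb T^n\setminus F),\qquad H=(h|_D)^{-1}.$$
By Theorem 2, it remains only to show that $\operatorname{supp}\mu=\overline D$.

The measure $h_*\mu$ is $\alpha$-ergodic. If it had an atom, its support would be finite, and $\operatorname{supp}\mu$ would lie in a ball by Theorem 2(c). So it has no atoms.

A standard argument (cf. [Bu]) now identifies it. Its Fourier coefficients are constant on $\Gamma'$-orbits in $\mathbb Z^n$. Each nonzero orbit has positive upper density, since finitely many of its images under $SL(n,\mathbb Z)$ cover a multiple of the set of primitive vectors. By Wiener's lemma, the coefficients at all nonzero frequencies vanish. So $h_*\mu=\lambda$. Hence $\mu(D)=1$, $\mu=H_*\lambda$, and $\operatorname{supp}\mu=\overline D$.

### Part (3)

We classify the affine actions $\alpha$ of $SL(n,\mathbb Z)$ with linear part $\rho_0$. Write $\alpha(u_{ij})y=u_{ij}y+\tau_{ij}$. The matrices $u_{ij}$ and $u_{kl}$ commute when $j\ne k$ and $l\ne i$. The corresponding affine maps commute exactly when
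$$(\tau_{kl})_j\,e_i=(\tau_{ij})_l\,e_k. \tag{6}$$
We also use the relation
$$u_{ij}u_{jk}=u_{ik}u_{jk}u_{ij}\qquad(i,j,k\text{ distinct}). \tag{7}$$

**The case $n\ge4$.** Given $l\neq i$, choose $k\notin\{i,j,l\}$. Then (6) gives $(\tau_{ij})_l=0$. So $\alpha(u_{ij})y=y+(y_j+t_{ij})e_i$ for some $t_{ij}\in\mathbb R/\mathbb Z$. Relation (7) gives $t_{jk}=t_{ik}$, so $t_{ij}=t_j$ depends only on $j$. The point $-(t_1,\dots,t_n)$ is fixed by all the generators. Taking it as the origin gives $\Gamma'=\Gamma$.

**The case $n=3$.** Now the equations (6) say exactly that
$$\alpha(u_{ij})y=y+(y_j+t_{ij})e_i+w_ie_k,\qquad\{i,j,k\}=\{1,2,3\},$$
for some $t_{ij},w_i\in\mathbb R/\mathbb Z$. For such maps, the right side of (7) minus the left side is
$$(t_{ik}+w_i-t_{jk})e_i+2w_ie_j.$$
So the relations (7) hold if and only if $w_1=w_2=w_3=w\in\{0,\frac12\}$ and $t_{jk}=t_{ik}+w$.

Conjugating by a translation adds to each $t_{ij}$ an arbitrary constant depending only on $j$. So $w$ determines $\alpha$ up to a translation. If $w=0$ we get $\rho_0$. If $w=\frac12$ we get
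$$\rho_1(u_{ij})y=y+(y_j+t_{ij})e_i+\tfrac12e_k,\qquad t_{12}=t_{23}=t_{31}=\tfrac12,\quad t_{21}=t_{32}=t_{13}=0 .$$
Both preserve the $N$-torsion points for even $N$. This proves (3). ∎

### The exception occurs

The group $SL(3,\mathbb Z)$ is presented by the commutation relations, the relations (7), and $q^4=1$, where $q=u_{12}u_{21}^{-1}u_{12}$ [Mi, Corollary 10.3]. We have checked all but the last for $\rho_1$. The matrix $q$ is a quarter turn about $e_3$, and $\rho_1(q)y=qy+\tau$ with $2\tau=0$. So $\rho_1(q)^4$ is translation by
$$(1+q+q^2+q^3)\tau=4\tau_3e_3=0.$$

Thus $\rho_1$ is an action. It is analytic, has standard homotopy data, and preserves the ergodic measure $\lambda$. But $\rho_1(u_{12})$ adds $\frac12$ to $y_3$, so it has no fixed point, whereas $\rho_0(u_{12})$ fixes a 2-torus pointwise. Hence, for $F$ finite, no map $H:\mathbb T^3\setminus F\to\mathbb T^3$ satisfies $H\circ\rho_0(u_{12})=\rho_1(u_{12})\circ H$. This disproves [KRH, Theorem 1.1(3)] for $n=3$.

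The example reflects the classical fact that $H^1(SL(3,\mathbb F_2),\mathbb F_2^3)\ne0$. Affine actions of finite-index subgroups without fixed points go back to Hurder [Hu].
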